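\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{lemB}{Lemma B}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title{Monochromatic cubes and coarse embeddings into $c_0(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of H\'ajek and
Schlumprecht that a sufficiently large Banach space of nontrivial cotype
has no coarse or uniform embedding into $c_0(\Gamma)$. It works at the
optimal density $\omega_\omega$. Rounding the coordinates of an embedding
colours the space, Hilbert's pigeonhole argument yields monochromatic cubes,
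and the edges of these cubes violate every cotype inequality.
\end{abstract}

\section{Introduction}\label{S:1}

By a theorem of Aharoni \cite{Ah}, the space $c_0$ contains a bi-Lipschitz
copy of each separable Banach space. For spaces of large density, in contrast,
even a coarse or uniform embedding into some $c_0(\Gamma)$ restricts the
linear structure. The purpose of this note is to give a direct proof of this
fact, in the following form.

\begin{thmA}
Let $X$ be a Banach space with $\dens(X)\ge\omega_\omega$. If $X$ embeds
coarsely or uniformly into $c_0(\Gamma)$ for some set $\Gamma$, then $X$ has no
finite cotype. Equivalently, for every $C>1$ and every $n\in\N$, it has a
subspace $C$-isomorphic to $\ell_\infty^n$.
\end{thmA}

The only combinatorial fact we need is the next lemma. A \emph{colouring}
is a map into an arbitrary set, and $B_X$ denotes the closed unit ball of $X$.

\begin{lemB}
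Let $\sigma$ be a colouring of a normed space $X$ such that $\sigma(z+B_X)$ is
countable for every $z\in X$. Let $S_1,\dots,S_n\subset B_X$, with
$|S_k|=\omega_k$. Then there are two-element sets $D_k\subset S_k$ such that
$\sigma$ is constant on the cube $D_1+\dots+D_n$.
\end{lemB}

Theorem A is the main result of H\'ajek and Schlumprecht \cite{HS}, where it is
proved under the stronger assumption $\dens(X)\ge\beth_\omega$. Uniform
embeddings of $\ell_p(\omega_\omega)$, $1\le p<\infty$, had already been ruled
out by the work of Pelant and R\"odl \cite{PR}. The version above is due to
H\'ajek, Johanis and Schlumprecht \cite[Corollary 21]{HJS}, whose proof is the
simplest earlier one known to us.

The proofs in \cite{HS} and \cite{HJS} share one plan. The criteria of Pelant
\cite{Pe} and Swift \cite{Sw} turn the embedding into a point finite cover.
Each set of $n$ vectors from a large family is then coloured by a $2^n$-tuple
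of members of the cover, one for each choice of signs. Finally, a dichotomy for
colourings of $n$-element sets is applied; one alternative contradicts cotype
and the other contradicts point finiteness. This dichotomy is the main work of
\cite{HS}, while in \cite{HJS} it is quoted from \cite{PR}.

Here we colour the points of $X$ themselves and look for a single monochromatic
cube. The $2^n$ signed sums of its edges are its diagonals, so they are all
bounded at once. As a result we need neither the covering criteria, nor the
auxiliary colouring by $2^n$-tuples, nor the dichotomy.

The tools are classical. Lemma B is proved by the induction behind Hilbert's
cube lemma \cite{Hi}. For colourings of $\omega_1\times\dots\times\omega_n$ with
countably many colours this induction is standard in the partition calculus of
Erd\H os and Hajnal; we observe that a local bound on the number of colours
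suffices. The rounding in Section \ref{S:2} is the elementary idea underlying
the easy direction of the criteria of Pelant and Swift. The use of a separated
set instead of a long basic sequence comes from \cite{HJS}.

Section \ref{S:2} constructs the colouring, and Section \ref{S:3} proves
Lemma B. Theorem A is deduced in Section \ref{S:4}, together with its
counterpart for symmetric bases. Section \ref{S:5} contains remarks which are
not needed for these results. As in \cite{HS}, scalars are real. We work in ZFC,
and finite sets are regarded as countable.

\section{The colouring induced by an embedding into $c_0(\Gamma)$}\label{S:2}

\begin{defin}
For a map $f$ between Banach spaces and $t>0$, let
\begin{align*}
w_f(t)&=\sup\big\{\|f(x)-f(y)\|:\|x-y\|\le t\big\},\\
\rho_f(t)&=\inf\big\{\|f(x)-f(y)\|:\|x-y\|\ge t\big\}.
\end{align*}
We call $f$ a \emph{coarse embedding} if $w_f$ is finite and
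$\rho_f(t)\to\infty$ as $t\to\infty$. We call it a \emph{uniform embedding} if
$\rho_f$ is strictly positive and $w_f(t)\to0$ as $t\to0$.
\end{defin}

\begin{lem}\label{L:round}
If there is a coarse or uniform embedding $f:X\to c_0(\Gamma)$, then there are
a number $R>0$ and a colouring $\sigma$ of $X$ such that
\begin{enumerate}
\item[\rm(i)] $\|x-y\|\le R$ whenever $\sigma(x)=\sigma(y)$;
\item[\rm(ii)] $\sigma(z+B_X)$ is countable for every $z\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
There are $s,t>0$ with $2w_f(s)<\rho_f(t)$: take $s=1$ and $t$ large in the
coarse case, and $t=1$ and $s$ small in the uniform case. Put $R=t/s$ and
replace $f$ by $x\mapsto f(sx)/\theta$, where $w_f(s)<\theta<\rho_f(t)/2$. Then
\[
w_f(1)<1\quad\text{and}\quad\rho_f(R)>2.
\]
Let $\sigma(x)\in\Z^\Gamma$ be obtained by rounding each coordinate of $f(x)$
towards zero. Since $f(x)\in c_0(\Gamma)$, the vector $\sigma(x)$ has finite
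support.

If $\sigma(x)=\sigma(y)$, then $\|f(x)-f(y)\|\le2$, which gives (i).
If $x\in z+B_X$, then $\|f(x)-f(z)\|<1$, so $\sigma(x)$ vanishes outside the
support of $f(z)$. This support is countable, and hence carries only countably
many finitely supported integer vectors. This gives (ii).
\end{proof}

\section{A pigeonhole argument}\label{S:3}

\begin{proof}[Proof of Lemma B]
We use induction on $n$, for all colourings simultaneously. An empty sum of
sets is $\{0\}$, so the case $n=0$ is trivial.

Let $n\ge1$. For each $s\in S_n$, the induction hypothesis applied to
$x\mapsto\sigma(x+s)$ gives two-element sets $D_k^s\subset S_k$, $k<n$, such
that $\sigma$ has a constant value $c^s$ on $D_1^s+\dots+D_{n-1}^s+s$.
All the colours $c^s$ belong to
\[
\bigcup\big\{\sigma(z+B_X):z\in S_1+\dots+S_{n-1}\big\},
\]
which is a union of at most $\omega_{n-1}$ countable sets. Hence there are at
most $\omega_{n-1}$ possibilities for $(D_1^s,\dots,D_{n-1}^s,c^s)$. As
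$|S_n|=\omega_n$, two distinct points $s,t\in S_n$ give the same tuple.
Take $D_k=D_k^s$ for $k<n$, and $D_n=\{s,t\}$.
\end{proof}

\section{Proof of Theorem A}\label{S:4}

Recall that $X$ has \emph{cotype} $q<\infty$ if there is a constant $K$ such
that
\[
\Big(\sum_{k=1}^n\|u_k\|^q\Big)^{1/q}\le
K\,2^{-n}\sum_{\vp\in\{-1,1\}^n}\Big\|\sum_{k=1}^n\vp_ku_k\Big\|
\]
for all $n\in\N$ and $u_1,\dots,u_n\in X$.

\begin{proof}[Proof of Theorem A]
Take $\sigma$ and $R$ from Lemma \ref{L:round}. Let $S$ be a maximal subset of
$B_X$ whose points have mutual distances at least $\frac12$. By Riesz's lemma
the span of $S$ is dense in $X$, so $|S|\ge\omega_\omega$. Given $n$, we may
therefore apply Lemma B to sets $S_k\subset S$. Write $D_k=\{x_k,y_k\}$ and
$u_k=x_k-y_k$. Every signed sum of the $u_k$ is the difference of two points of
$D_1+\dots+D_n$, and these points have the same colour. Thus
\begin{equation}\label{E:cube}
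\min_k\|u_k\|\ge\frac12\quad\text{and}\quad
\max_{\vp_k=\pm1}\Big\|\sum_{k=1}^n\vp_ku_k\Big\|\le R.
\end{equation}
Cotype $q<\infty$ would now give $n^{1/q}\le2KR$ for all $n$, which is
impossible.
\end{proof}

The equivalence in the statement of Theorem A is the Maurey--Pisier theorem,
but we do not have to rely on it. The copies of $\ell_\infty^n$ follow from
\eqref{E:cube} by the blocking argument of James \cite{Ja}, which we recall. Put
\[
r_n=\inf\Big\{\max_{\vp_k=\pm1}\Big\|\sum_{k=1}^n\vp_kv_k\Big\|:
v_k\in X,\ \|v_k\|\ge1\Big\}.
\]
Then $r_n\ge1$ by convexity, and $r_n\le2R$ by \eqref{E:cube}. Given $mn$
vectors of norm at least one, split them into $m$ blocks of length $n$, and
choose in each block a signed sum of norm at least $r_n$. Some signed sum of
these $m$ sums has norm at least $r_mr_n$. Hence $r_{mn}\ge r_mr_n$, so that
$(r_n)^j\le r_{n^j}\le2R$ for all $j$, and $r_n=1$.

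For $0<\eta<1$ we can thus find $v_1,\dots,v_n$ of norm at least one whose
signed sums have norm at most $1+\eta$. Let $|a_j|=\max_k|a_k|=1$. Convexity
gives $\|\sum_k a_kv_k\|\le1+\eta$, and also
\[
\Big\|\sum_ka_kv_k\Big\|\ge2\|v_j\|-\Big\|a_jv_j-\sum_{k\ne j}a_kv_k\Big\|
\ge1-\eta.
\]
So the span of the $v_k$ is $\frac{1+\eta}{1-\eta}$-isomorphic to
$\ell_\infty^n$.

\medskip
Another choice of the sets $S_k$ gives the result on symmetric bases from
\cite[Theorem 4.2]{HS}, with the density obtained in \cite{HJS}. A long
Schauder basis $(e_\gamma)$ is \emph{symmetric} if
$\|\sum_{k=1}^na_ke_{\gamma_k}\|$ does not depend on the choice of distinct
indices $\gamma_1,\dots,\gamma_n$. Such a basis is unconditional
\cite[Proposition II.22.2]{Si}: there is a constant $K$ such that
$\|\sum b_ke_{\gamma_k}\|\le K\|\sum a_ke_{\gamma_k}\|$ whenever
$|b_k|\le|a_k|$ for all $k$.

\begin{thm}
Suppose that $X$ satisfies the assumptions of Theorem A and has a symmetric
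basis $(e_\gamma)_{\gamma\in\Lambda}$. Then $X$ is isomorphic to $c_0(\Lambda)$.
\end{thm}

\begin{proof}
Normalize the basis, and repeat the proof of Theorem A with pairwise disjoint
sets $S_k$ of basis vectors. We obtain $2n$ distinct basis vectors $x_k,y_k$
with $\|\sum_{k=1}^n(x_k-y_k)\|\le R$. Unconditionality yields
\[
K^{-1}\max_k|a_k|\le\Big\|\sum_{k=1}^na_kx_k\Big\|\le KR\max_k|a_k|
\]
for all scalars $a_k$. By symmetry, the same holds for any $n$ distinct basis
vectors.
\end{proof}

\section{Final comments and an open problem}\label{S:5}

The cardinal $\omega_\omega$ in Theorem A cannot be lowered. By results of
Pelant and of Avart, Komj\'ath and R\"odl, each $\ell_1(\omega_n)$, $n\in\N$,
has a bi-Lipschitz embedding into some $c_0(\Gamma)$; see
\cite[Theorems 14 and 18]{HJS}.

The dichotomy \cite[Theorem B]{HS}, which we have bypassed, has a separate
application to $C(K)$ spaces \cite{PHK,HS}. We note that it also follows from a
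short induction. The cardinal below is not new: it occurs in the lemma of
Pelant and R\"odl (see \cite[Lemma 20]{HJS}), which gives two disjoint sets in
place of infinitely many. We write $[\Lambda]^n$ for the family of $n$-element
subsets of $\Lambda$.

\begin{prop}
Let $n\in\N$ and $|\Lambda|\ge\omega_{n-1}$. Let $\tau$ be a colouring of
$[\Lambda]^n$ such that $\{\tau(F\cup\{\gamma\}):\gamma\in\Lambda\setminus F\}$
is finite for every $F\in[\Lambda]^{n-1}$. Then some colour is taken on
infinitely many pairwise disjoint sets.
\end{prop}

\begin{proof}
Choose disjoint sets $\Lambda_k\subset\Lambda$ with $|\Lambda_k|=\omega_{k-1}$.
Then $\tau$ induces a colouring of $\Lambda_1\times\dots\times\Lambda_n$ which
takes finitely many values whenever all coordinates but one are fixed. We show
that every such colouring $\tau$ is constant on an infinite sequence of points,
any two of which differ in all coordinates.

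This is clear for $n=1$. Let $n\ge2$ and
$P=\Lambda_1\times\dots\times\Lambda_{n-1}$. For $a\in P$, let $E_a$ be the set
of those $s\in\Lambda_n$ for which the colour $\tau(a,s)$ occurs only finitely
often on $\{a\}\times\Lambda_n$. Each $E_a$ is finite and $|P|=\omega_{n-2}$,
so some $s\in\Lambda_n$ lies in no $E_a$. Apply the induction hypothesis to
$\tau(\cdot,s)$ to get a sequence $(a_j)$ in $P$. Since $s\notin E_{a_j}$, we
can successively choose distinct $s_j\in\Lambda_n$ with
$\tau(a_j,s_j)=\tau(a_j,s)$. The points $(a_j,s_j)$ are as required.
\end{proof}

Since $\ell_\infty$ contains $\ell_1(2^{\omega_0})$, Theorem A shows that
$\ell_\infty$ has no coarse embedding into any $c_0(\Gamma)$ when
$2^{\omega_0}>\omega_\omega$. This was observed in \cite{HJS}, where the
following question is left open. Our argument does not decide it.

\begin{prob}
Can one prove in ZFC that $\ell_\infty$ has no coarse embedding into any
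$c_0(\Gamma)$?
\end{prob}

\end{document}
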